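\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cost}{\mathsf b}

\title{Converses to the Theorems of Costa and Wyner--Ziv}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dirty paper coding, the encoder knows an additive interference that the decoder does not. If the noise is Gaussian and the input is power constrained, the interference causes no loss of capacity. Cohen and Lapidoth conjectured that no other noise has this property. We settle their conjecture. If the interference is not concentrated on a lattice, then the absence of loss at a single power forces the noise to be Gaussian. For every lattice interference, on the other hand, we construct a non-Gaussian noise and a power at which there is no loss. Under general cost constraints and non-lattice interference, exactly one more family of channels is lossless, namely those with multiplicative gamma noise and a matched cost. We also characterize the sources with continuous side information that have no Wyner--Ziv rate loss under squared error.

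The proofs assume neither smoothness of the densities nor the existence of an optimal auxiliary random variable. We use the dual descriptions of the capacity and of the rate-distortion function to bound the loss from below by a relative entropy, whose vanishing leads to a functional equation.
\end{abstract}

\section{Introduction}
For a memoryless channel $Y=X+S+Z$, in which the interference $S$ and the noise $Z$ are independent real random variables, and a cost function $\cost\colon\R\to[0,\infty)$, the capacity with $S$ known noncausally at the encoder is given by the Gel'fand--Pinsker formula \cite{GP}:
\begin{equation}
C_S(P)\triangleq\sup\,\{I(U;Y)-I(U;S)\}. \label{eq:CS}
\end{equation}
The supremum is over auxiliary random variables $U$ such that $(U,S)$ is independent of $Z$ and $I(U;S)<\infty$, and over inputs $X=f(U,S)$ with $\E{\cost(X)}\le P$. It cannot exceed the interference-free capacity
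\begin{equation}
C_0(P)\triangleq\sup_{\E{\cost(X)}\le P} I(X;X+Z). \label{eq:C0}
\end{equation}
Neither quantity has a closed form in general, but in one case they are known to coincide.

\begin{thm}[Writing on dirty paper \cite{Costa,CLgame,ESZ}]\label{thm:costa}
If $\cost(x)=x^2$ and $Z$ is Gaussian, then $C_S(P)=C_0(P)$ for all $P>0$.
\end{thm}

Costa \cite{Costa} proved Theorem~\ref{thm:costa} for Gaussian $S$. Cohen and Lapidoth \cite{CLgame} and Erez, Shamai and Zamir \cite{ESZ} showed that the distribution of $S$ is immaterial. That leaves the role of the distribution of $Z$. Cohen and Lapidoth \cite{CL} proved under additional hypotheses that Gaussian noise is necessary, and conjectured that only Gaussian noise allows the interference to be cancelled for free; see also the account in \cite{BYS}. Cohen and Zamir \cite{CZ} supported the conjecture by constructing a discrete additive channel on which most of the capacity is lost. A lower bound on $C_S(P)$ for general noise is given in \cite{BYS}.

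Pradhan, Chou and Ramchandran \cite{PCR} and Barron, Chen and Wornell \cite{BCW} related the absence of loss to the Markov condition $S-Y-U$. Since $U$ and $f$ are unrestricted, and since the optimal input in \eqref{eq:C0} is usually unknown, this condition does not by itself say which noise distributions are admissible.

In this paper, we show that Gaussian noise is necessary if and only if the interference is non-lattice. In particular, the conjecture is true for Costa's Gaussian interference, and it is false for binary interference. The necessity part follows from a classification that covers general cost functions. The same method gives a converse to the source coding counterpart of Theorem~\ref{thm:costa}, which is the absence of rate loss in quadratic Gaussian Wyner--Ziv coding \cite{WZ,Wyner}.

Section~\ref{sec:main} states the results on dirty paper coding (Theorems~\ref{thm:power} and~\ref{thm:cost}), and Section~\ref{sec:wz} states the result on Wyner--Ziv coding (Theorem~\ref{thm:wz}). We prove Theorem~\ref{thm:cost} in Section~\ref{sec:pcost} and Theorem~\ref{thm:power} in Section~\ref{sec:ppower}. Section~\ref{sec:pwz}, which reuses a lemma from Section~\ref{sec:pcost}, contains the proof of Theorem~\ref{thm:wz}.

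Logarithms are natural, and all alphabets are standard Borel. For a density $p$, we write $p_x\triangleq p(\cdot-x)$ for its translate, $\hat p$ for its characteristic function, and $p*\mu$ for its convolution with a measure $\mu$. Differential entropy is denoted by $\mathsf h(\cdot)$. The symbol $\|\cdot\|$ stands for the $L^1$ norm of a function and for the total variation norm of a measure, and $\propto$ means equality almost everywhere (a.e.) up to a positive constant factor. A random variable is \emph{lattice} if it lies in $s_0+d\Z$ almost surely for some $s_0\in\R$ and $d>0$, and \emph{non-lattice} otherwise.

\section{Characterization of channels with no capacity loss}\label{sec:main}
Our results on dirty paper coding hold under two standing assumptions.
\begin{enumerate}
\item[(a)] $Z$ has a density $p$ and finite differential entropy, and $\E{\log(1+|Z|)}$ and $\E{\log(1+|S|)}$ are finite.
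\item[(b)] $\cost$ is continuous, $\liminf_{|x|\to\infty}\cost(x)/|x|>0$, and $P>\min\cost$.
\end{enumerate}
The density $p$ may be discontinuous or unbounded, and it may vanish on a set of positive measure. The moment condition on $S$ serves only to ensure $I(U;S)<\infty$ in the achievability statements.

The first theorem resolves the conjecture.

\begin{thm}[Power constraint]\label{thm:power}
Let $\cost(x)=x^2$.
\begin{enumerate}
\item If $S$ is non-lattice and $C_S(P)=C_0(P)$ for some $P>0$, then $Z$ is Gaussian.
\item If $S$ is lattice, then there exist a non-Gaussian $Z$, with a smooth positive density and finite variance, and a power $P>0$ such that $C_S(P)=C_0(P)$.
\end{enumerate}
\end{thm}

Thus uniform noise, Laplace noise and Cauchy noise all incur a strictly positive loss at every power. This is so however weak the interference is, and already when it takes only the three values $0$, $\epsilon$ and $\epsilon\sqrt2$.

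Under (a) and (b), the supremum in \eqref{eq:C0} is attained by a unique distribution $\mu$ (Lemma~\ref{lem:dual} below). Let $X^\star\sim\mu$ be independent of $(S,Z)$, and let $q\triangleq p*\mu$ be the density of $X^\star+Z$.

\begin{thm}[General cost]\label{thm:cost}
Let $S$ be non-lattice. Then $C_S(P)=C_0(P)$ if and only if one of the following holds:
\begin{enumerate}
\item $Z$ and $X^\star+Z$ are both Gaussian;
\item for some $\beta\ne0$, $e^{\beta Z}$ and $e^{\beta(X^\star+Z)}$ both have gamma distributions.
\end{enumerate}
\end{thm}

The second case does occur. Fix $\alpha>\alpha'>0$. Let $e^Z$ be gamma with shape $\alpha$ and unit scale, and let $e^{X^\star}$ be beta with parameters $(\alpha',\alpha-\alpha')$. Then $e^{X^\star+Z}$ is gamma with shape $\alpha'$, and $D(p_x\|q)$ differs by a constant from
\begin{equation}
\cost(x)=\alpha e^x-\alpha'x .
\end{equation}
Since $I(X;X+Z)\le\E{D(p_X\|q)}$ with equality for $X^\star$, this input is optimal at $P=\E{\cost(X^\star)}$. Hence the multiplicative channel $e^Y=e^Xe^Se^Z$ with this cost has a counterpart of Costa's theorem.

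\section{Characterization of sources with no rate loss}\label{sec:wz}
In this section and in Section~\ref{sec:pwz}, $X$ is a real source with finite variance, $S$ is side information on an arbitrary alphabet, and $P_s$ is the distribution of $X$ given $S=s$. The rate-distortion functions with $S$ known at both terminals \cite{Gray} and at the decoder only \cite{WZ,Wyner} are
\begin{equation}
R_{X|S}(d)\triangleq\inf I(X;Y|S),\qquad R_{\mathrm{WZ}}(d)\triangleq\inf I(X;U|S).
\end{equation}
Both infima are subject to $\E{(X-Y)^2}\le d$. In the second, $U-X-S$ is a Markov chain and $Y=f(U,S)$. Zamir \cite{Zamir} showed that the two functions differ by at most half a bit. They coincide if $(X,S)$ is jointly Gaussian \cite{Wyner}, and more generally if $X$ is a function of $S$ plus independent Gaussian noise \cite{PCR}.

\begin{thm}[No rate loss]\label{thm:wz}
Suppose that $I(X;S)<\infty$ and that $P_S\{s\colon P_s=\pi\}=0$ for every distribution $\pi$.
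\begin{enumerate}
\item $R_{\mathrm{WZ}}(d)=R_{X|S}(d)$ for all $d>0$ if and only if $X-\E{X|S}$ is Gaussian and independent of $S$.
\item $R_{\mathrm{WZ}}(d)=R_{X|S}(d)$ for all sufficiently small $d>0$ if and only if there are a distribution $\pi=Q_0*\mathcal N(0,\sigma^2)$ with $\sigma>0$ and a function $\vartheta$ such that $P_s(dx)\propto e^{\vartheta(s)x}\pi(dx)$ for $P_S$-a.e.\ $s$.
\end{enumerate}
\end{thm}

The second hypothesis holds whenever $\E{X|S}$ has no atoms. Together, the hypotheses exclude the familiar cases with no loss for any source, in which $S$ is independent of $X$, a function of $X$, or an erased version of $X$.

\section{Proof of Theorem~\ref{thm:cost}}\label{sec:pcost}
We first collect the properties of the interference-free channel. We then show that if there is no loss, the family of likelihood functions
\begin{equation}
\ell_x(y)\triangleq\frac{p(y-x)}{q(y)}
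\end{equation}
is invariant under translations of $y$, up to scaling. Finally, we solve the resulting functional equation. We abbreviate $C_0=C_0(P)$, and we write $I(\nu)$ for $I(X;X+Z)$ when $X\sim\nu$.

\subsection{The interference-free channel}
Part 1 of the next lemma is the usual dual description of capacity \cite{Kemperman}. We obtain it by perturbing the optimal input with a point mass, as is done for the rate-distortion function in \cite{Csiszar} and \cite[Sec.~IV]{KT}.

\begin{lemma}\label{lem:dual}
The supremum in \eqref{eq:C0} is attained by a unique distribution $\mu$, which is not a point mass. With $q=p*\mu$, the following hold.
\begin{enumerate}
\item There is $\gamma>0$ such that for all $x$, with equality for $\mu$-a.e.\ $x$,
\begin{equation}
D(p_x\|q)\le C_0+\gamma(\cost(x)-P). \label{eq:dual}
\end{equation}
\item $q>0$ a.e., and $\log q$ is locally integrable.
\item $\mu$ is the only probability measure whose convolution with $p$ is $q$.
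\end{enumerate}
\end{lemma}

\begin{proof}
The feasible inputs form a weakly compact set on which $\E{|X|}$ is bounded. If $\Pi$ is the standard Cauchy distribution, then
\begin{equation}
I(X;X+Z)=\E{\log\left(\pi+\pi(X+Z)^2\right)}-D(P_{X+Z}\|\Pi)-\mathsf h(Z).
\end{equation}
The first term is weakly continuous on that set by uniform integrability, and relative entropy is lower semicontinuous. So a maximizer $\mu$ exists and $C_0<\infty$. Since $P>\min\cost$, some feasible input is nonconstant. Hence $C_0>0$, and $\mu$ is not a point mass.

The function $C_0(\cdot)$ is concave and nondecreasing. It is unbounded, because $M$ widely spaced points carry nearly $\log M$ nats. It therefore has a supergradient $\gamma>0$ at $P$, so that $I(\nu)\le C_0+\gamma(\int\cost\,d\nu-P)$ for all $\nu$. Take $\nu=(1-\epsilon)\mu+\epsilon\delta_x$, with output density $q^\epsilon$. Then
\begin{equation}
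(1-\epsilon)\left(C_0+D(q\|q^\epsilon)\right)+\epsilon D(p_x\|q^\epsilon)=I(\nu)\le C_0+\epsilon\gamma(\cost(x)-P).
\end{equation}
Thus $D(p_x\|q^\epsilon)\le C_0+\gamma(\cost(x)-P)$, and lower semicontinuity gives \eqref{eq:dual} as $\epsilon\downarrow0$. The left side of \eqref{eq:dual} has $\mu$-mean $C_0$, so equality holds $\mu$-a.e.

For part 2, let $r$ be the output density of the uniform input on $[-n,n]$. By \eqref{eq:dual} and convexity, $D(r\|q)<\infty$, so the nonnegative function $r\log(r/q)-r+q$ is integrable. On any given compact set, $r$ is bounded and bounded away from zero once $n$ is large. Hence $\log q$ is integrable on that set.

For part 3, let $m_k=\mu([k,k+1))$. If $m_k>0$, let $\mu_k$ be $\mu$ conditioned on $[k,k+1)$. Since $q\ge m_k\,p*\mu_k$ and $I(\cdot)$ is translation invariant,
\begin{equation}
\int D(p_x\|q)\,\mu_k(dx)\le\log\frac1{m_k}+I(\mu_k)\le\log\frac1{m_k}+C_0\Big(\max_{[0,1]}\cost\Big).
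\end{equation}
By the equality in \eqref{eq:dual} and assumption (b), $m_k$ decays exponentially in $|k|$. So $\mu$ is determined by its moments. If $p*\mu'=q$, then the characteristic functions of $\mu'$ and $\mu$ agree near the origin, where $\hat p\ne0$. Hence $\mu'$ has the same moments as $\mu$, and $\mu'=\mu$.

Finally, \eqref{eq:dual} gives $I(\nu)\le C_0-D(p*\nu\|q)$ for every feasible $\nu$. By part 3, the maximizer is unique.
\end{proof}

\subsection{Translation invariance}
The supremum in \eqref{eq:CS} need not be attained. The following lemma lets us pass to the limit without constructing a limiting auxiliary random variable.

\begin{lemma}\label{lem:match}
Let $\omega$ be a finite measure on $\R$. Let $v\mapsto a_v$ and $v\mapsto a'_v$ be continuous maps from $\R$ to $L^1(\omega)$ whose values are nonnegative functions with norms in $(0,1]$. Let $\Lambda_n,\Lambda_n'$ be probability measures on $\R^2$. Suppose that the first marginals of $\Lambda_n$ converge weakly to $\nu$, that the second marginals of $\Lambda'_n$ converge weakly to $\nu'$, and that
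\begin{equation}
\epsilon_n\triangleq\left\|\Lambda_n(dv,dv')\,a_v(t)\,\omega(dt)-\Lambda'_n(dv,dv')\,a'_{v'}(t)\,\omega(dt)\right\|\to0. \label{eq:match}
\end{equation}
Then there is a measure $M$ on $\R^2$, with marginals $\|a_v\|\,\nu(dv)$ and $\|a'_{v'}\|\,\nu'(dv')$, such that
\begin{equation}
\frac{a_v}{\|a_v\|}=\frac{a'_{v'}}{\|a'_{v'}\|}\quad\text{for $M$-a.e. }(v,v').
\end{equation}
\end{lemma}

\begin{proof}
Put $M_n=\|a_v\|\Lambda_n$ and $M'_n=\|a'_{v'}\|\Lambda'_n$. Integrating out $t$ gives $\|M_n-M'_n\|\le\epsilon_n$. Hence both marginals of $M_n$ converge weakly to the stated measures, and a subsequence of $M_n$ has a weak limit $M$ with those marginals. By the triangle inequality,
\begin{equation}
\int\left\|\frac{a_v}{\|a_v\|}-\frac{a'_{v'}}{\|a'_{v'}\|}\right\|dM_n\le\epsilon_n+\|M_n-M'_n\|\le2\epsilon_n .
\end{equation}
The integrand is bounded and continuous, so its $M$-integral is zero.
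\end{proof}

Let $G$ be the set of $h\in\R$ with the following property: for $\mu$-a.e.\ $x$, there is $x'$ such that $\ell_x(\cdot-h)\propto\ell_{x'}$.

\begin{lemma}\label{lem:group}
If $S$ is non-lattice and $C_S(P)=C_0$, then $G=\R$.
\end{lemma}

\begin{proof}
We first show that $G$ is a closed set that is stable under addition. Since $\int\ell_x(y)\mu(dx)=1$ for a.e.\ $y$, the function
\begin{equation}
k_h(x,y)\triangleq\ell_x(y-h)\,q(y)
\end{equation}
is a probability density with respect to $\mu(dx)\,dy$. The cone $\mathcal K=\{c\,p_x\colon c\ge0,\ x\in\R\}$ is closed in $L^1(\R)$, and $h\in G$ if and only if $k_h(x,\cdot)\in\mathcal K$ for $\mu$-a.e.\ $x$. If $h_n\to h$, then $k_{h_n}\to k_h$ locally in measure, and hence in $L^1$ by Scheff\'e's lemma. Along a subsequence, $k_{h_n}(x,\cdot)\to k_h(x,\cdot)$ in $L^1(\R)$ for $\mu$-a.e.\ $x$. So $G$ is closed.

For $h\in G$, write $k_h(x,\cdot)=c(x)\,p_{x'(x)}$, where $c(x)>0$. Integrating over $\mu$ shows that the image of the probability measure $c\,\mu$ under $x\mapsto x'(x)$ has output density $q$. By Lemma~\ref{lem:dual}, that image is $\mu$. Therefore a property that holds for $\mu$-a.e.\ point also holds at $x'(x)$ for $\mu$-a.e.\ $x$. If also $h'\in G$, then for $\mu$-a.e.\ $x$ there is $x''$ with
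\begin{equation}
\ell_x(\cdot-h-h')\propto\ell_{x'(x)}(\cdot-h')\propto\ell_{x''},
\end{equation}
so $h+h'\in G$.

Next, we bound the loss. For any $(U,f)$ admissible in \eqref{eq:CS},
\begin{align}
I(U;Y)-I(U;S)&=I(U;Y|S)-I(U;S|Y) \label{eq:chain}\\
&=\E{D(p_X\|q)}-\int D(P_{Y|S=s}\|q_s)\,P_S(ds)-I(U;S|Y)\\
&\le C_0-\int D(P_{YU|S=s}\|q_sK)\,P_S(ds), \label{eq:gap}
\end{align}
where $K=P_{U|Y}$, and \eqref{eq:gap} follows from \eqref{eq:dual} and the chain rule for relative entropy. Take $(U_n,f_n)$ with rates tending to $C_0$, and let $K_n$ be the corresponding kernels. By \eqref{eq:gap} and Pinsker's inequality, there are a subsequence and a set $\mathcal S$ of full $P_S$-measure such that for all $s\in\mathcal S$,
\begin{equation}
\left\|P_{U_n|S=s}(du)\,p(y-s-f_n(u,s))\,dy-K_n(du|y)\,q_s(y)\,dy\right\|\to0. \label{eq:tv}
\end{equation}
Let $\nu_{n,s}$ be the distribution of $f_n(U_n,s)$ given $S=s$. Integrating out $u$ in \eqref{eq:tv} gives $\|p*\nu_{n,s}-q\|\to0$. So $\nu_{n,s}$ is tight, and by part 3 of Lemma~\ref{lem:dual} it converges weakly to $\mu$.

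Fix $s,s'\in\mathcal S$ and let $\omega(dy)=\min\{q_s(y),q_{s'}(y)\}\,dy$, which is equivalent to Lebesgue measure. Multiplying the measures in \eqref{eq:tv} by $\min\{q_s,q_{s'}\}/q_s\le1$ gives
\begin{equation}
\left\|P_{U_n|S=s}(du)\,\ell_{f_n(u,s)}(y-s)\,\omega(dy)-K_n(du|y)\,\omega(dy)\right\|\to0 .
\end{equation}
The same holds for $s'$, with the same second measure. Hence \eqref{eq:match} holds with $a_x=\ell_x(\cdot-s)$ and $a'_x=\ell_x(\cdot-s')$, where $\Lambda_n$ and $\Lambda'_n$ are the images of $P_{U_n|S=s}$ and $P_{U_n|S=s'}$ under $u\mapsto(f_n(u,s),f_n(u,s'))$. We have $0<\|a_x\|\le1$, and $x\mapsto a_x$ is continuous because $\|a_x-a_{\tilde x}\|_{L^1(\omega)}\le\|p_x-p_{\tilde x}\|$. The same is true of $a'_x$. Lemma~\ref{lem:match} now shows that $s-s'\in G$.

The set $\mathcal S-\mathcal S$ is symmetric, so $G$ contains the closed group that it generates. Since $S$ is non-lattice, that group is $\R$.
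\end{proof}

\subsection{The functional equation}
For smooth positive densities, equation \eqref{eq:fe} below is closely related to the one that governs the identifiability of additive noise models in causal inference. Gaussian and log-gamma densities appear there as exceptional cases \cite{Hoyer,ZH}. We need a version without smoothness or positivity of $p$.

\begin{lemma}\label{lem:fe}
Let $p,q$ be probability densities with $\log q$ locally integrable. Let $\ell\colon\R\to[0,\infty)$ be measurable and not a.e.\ equal to a function of the form $ce^{ay}$. Suppose that there are measurable functions $T$ and $c>0$ such that for a.e.\ $h$,
\begin{equation}
\ell(y-h)\,q(y)=c(h)\,p(y-T(h))\quad\text{for a.e. }y. \label{eq:fe}
\end{equation}
Then $\log p$ is locally integrable, and for some $\beta\in\R$ the second distributional derivatives of $\log p$ and $\log q$ are nonzero multiples of $e^{\beta y}$.
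\end{lemma}

\begin{proof}
Let $H$ be a Borel set of full measure on which \eqref{eq:fe} holds. Put $g=\log q$ and $\tau(h)=h-T(h)$. For $h\in H$,
\begin{equation}
\ell(z)\,q(z+h)=c(h)\,p(z+\tau(h))\quad\text{for a.e. }z. \label{eq:fe2}
\end{equation}
Let $A=\{\ell>0\}$, which has positive measure. Let $\Gamma$ be the group generated by $\{\tau(h)-\tau(h')\colon h,h'\in H\}$, and write $\Delta_tg=g(\cdot+t)-g$.

\emph{Step 1: $\Gamma$ is dense.} Otherwise $\Gamma$ is cyclic, and $\tau$ has countably many level sets in $H$. Let $B$ be a level set of positive measure. By \eqref{eq:fe2}, there is a real function $\xi$ such that
\begin{equation}
g(z+h)=\xi(z)+\log c(h)\quad\text{for a.e. }(z,h)\in A\times B .
\end{equation}
Put $A_t=A\cap(A-t)$ and $B_t=B\cap(B-t)$. For a.e.\ $(z,h)\in A_t\times B_t$, the quantity $\Delta_tg(z+h)$ equals both $\Delta_t\xi(z)$ and $\Delta_t(\log c)(h)$. It is therefore a.e.\ constant on $A_t\times B_t$.

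Let $z_0$ and $h_0$ be density points of $A$ and $B$. There is an open interval $J\ni z_0+h_0$ such that $A_t\cap(y-B_t)$ has positive measure for all $y\in J$ and all small $|t|$. So $\Delta_tg$ is a.e.\ constant on $J$ for each small $t$, which gives $g''=0$ on $J$. The density points of the level sets of $\tau$ form a set of full measure, so every real number can be written as such a sum $z_0+h_0$. Hence $g$ is affine on $\R$, which is impossible for a probability density.

\emph{Step 2: taking differences.} By \eqref{eq:fe2}, $\{p>0\}=A+\tau(h)$ up to a null set. So this set is invariant under the dense group $\Gamma$, and $p$ and $\ell$ are positive a.e. Put $\phi=\log p$ and $\psi=\log\ell$. For $h,h'\in H$, the function $\phi(\cdot+\tau(h))-\phi(\cdot+\tau(h'))$ differs by a constant from $g(\cdot+h)-g(\cdot+h')$. Hence $\Delta_t\phi$ is locally integrable for all $t\in\Gamma$. So is $\Delta_t\psi$, because
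\begin{equation}
\Delta_t\psi(\cdot-h)+\Delta_tg=\Delta_t\phi(\cdot-T(h)),\qquad t\in\Gamma,\ h\in H. \label{eq:diff}
\end{equation}
All derivatives below are distributional.

We will use the following fact: if $\chi$ is measurable and $\Delta_t\chi$ is a.e.\ constant for each $t\in\Gamma$, then $\chi$ is a.e.\ affine. Indeed, translation is continuous in measure, so $\Delta_t\chi$ is a.e.\ constant for all real $t$. The constant is continuous and additive in $t$, so it equals $at$ for some $a$. Then $\chi(y)-ay$ is invariant under all translations, and is thus a.e.\ constant.

None of $\psi,g,\phi$ is affine. Therefore each of $(\Delta_t\psi)'$, $(\Delta_tg)'$ and $(\Delta_t\phi)'$ is nonzero for some $t\in\Gamma$.

\emph{Step 3: differentiating in $h$.} By Lusin's theorem and the Lebesgue density theorem, there is a set $H'\subseteq H$ of full measure such that every $h\in H'$ is the limit of points $h_n\in H'\setminus\{h\}$ with $T(h_n)\to T(h)$. By \eqref{eq:diff}, for all $t\in\Gamma$,
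\begin{equation}
\frac{\Delta_t\phi(\cdot-T(h_n))-\Delta_t\phi(\cdot-T(h))}{h_n-h}\longrightarrow-(\Delta_t\psi)'(\cdot-h).
\end{equation}
Choosing $t$ with $(\Delta_t\psi)'\ne0$ shows that $T(h_n)\ne T(h)$ for large $n$. Choosing $t$ with $(\Delta_t\phi)'\ne0$ shows that $(T(h_n)-T(h))/(h_n-h)$ has a finite limit $\kappa(h)$. Hence $(\Delta_t\psi)'(\cdot-h)=\kappa(h)(\Delta_t\phi)'(\cdot-T(h))$ for all $t\in\Gamma$. Substituting this into the derivative of \eqref{eq:diff} yields
\begin{equation}
(\Delta_tg)'=(1-\kappa(h))\,(\Delta_t\phi)'(\cdot-T(h)),\qquad t\in\Gamma .
\end{equation}
In particular, $\kappa(h)\neq1$. By the fact in Step 2, $g(\cdot+T(h))-(1-\kappa(h))\phi$ is affine. So $\phi$ is locally integrable, and
\begin{equation}
g''(\cdot+T(h))=(1-\kappa(h))\,\phi'',\qquad h\in H'. \label{eq:second}
\end{equation}
Since $g''\ne0$, the numbers $t$ for which $g''(\cdot+t)$ is a multiple of $g''$ form a closed group. By \eqref{eq:second}, it contains the arbitrarily small nonzero numbers $T(h_n)-T(h)$, so it is $\R$. Write $g''(\cdot+t)=m(t)g''$. Pairing with a test function shows that $m$ is smooth, and differentiating at $t=0$ gives $g'''=\beta g''$ with $\beta=m'(0)$. Thus $g''$ is a nonzero multiple of $e^{\beta y}$, and by \eqref{eq:second} so is $\phi''$.
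\end{proof}

\subsection{Necessity}
Suppose that $C_S(P)=C_0$. By Lemma~\ref{lem:group} and Fubini's theorem, for $\mu$-a.e.\ $x$ the function $\ell=\ell_x$ satisfies \eqref{eq:fe} for a.e.\ $h$. The functions $c$ and $T$ are measurable, being determined by the mass and the smallest median of $k_h(x,\cdot)$.

Suppose that $\ell_x(y)=c_xe^{a_xy}$ for $\mu$-a.e.\ $x$. Then $\int c_xe^{a_xy}\mu(dx)=1$ for a.e.\ $y$, and strict convexity forces $a_x=0$. This gives $p_x=q$ for $\mu$-a.e.\ $x$, which is impossible because $\mu$ is not a point mass. So Lemma~\ref{lem:fe} applies to some $\ell_x$.

If $\beta=0$, then $\log p$ and $\log q$ are quadratic, which is case 1. If $\beta\ne0$, then
\begin{equation}
p(y)\propto\exp\left(\alpha\beta y-\zeta e^{\beta y}\right),\qquad q(y)\propto\exp\left(\alpha'\beta y-\zeta'e^{\beta y}\right), \label{eq:gamma}
\end{equation}
and integrability forces $\alpha,\alpha',\zeta,\zeta'>0$. This is case 2.

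\subsection{Sufficiency}
Take $X=X^\star$, independent of $S$. By \eqref{eq:chain}, it is enough to find $U$, in one-to-one correspondence with $X$ given $S$, such that $I(U;S)<\infty$ and $S-Y-U$ is a Markov chain.

In case 1, $X$ is Gaussian, and we use Costa's choice $U=X+aS$ with $a=\Var X/\Var(X+Z)$. Then $U-aY=X-a(X+Z)$ is independent of $(X+Z,S)$, and hence of $(Y,S)$.

In case 2, rescale so that $\beta=1$ in \eqref{eq:gamma}, and put $V=\zeta e^{-X}-\zeta'$. By Bayes' rule, the distribution of $V$ given $e^{X+Z}=w$ is $w^{\alpha-\alpha'}e^{-vw}m(dv)$, for a measure $m$ that does not depend on $w$. So the Laplace transform of $m$ is $w^{-(\alpha-\alpha')}$ for $w>0$. Log-convexity gives $\alpha\ge\alpha'$, and equality would make $X$ constant. Thus $\alpha>\alpha'$, and $m(dv)\propto v^{\alpha-\alpha'-1}dv$ on $(0,\infty)$. It follows that $Ve^{X+Z}$ is gamma distributed and independent of $X+Z$. For $U=S-\log V$, the difference $U-Y=-\log(Ve^{X+Z})$ is independent of $(Y,S)$.

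In both cases, $U$ is a multiple of $S$ plus an independent random variable with a bounded density and a finite mean. So $I(U;S)<\infty$ by (a). \hfill$\square$

\section{Proof of Theorem~\ref{thm:power}}\label{sec:ppower}
Under \eqref{eq:gamma}, $D(p_x\|q)$ is an affine function of $x$ plus a positive multiple of $e^{\beta x}$. This violates \eqref{eq:dual} when $\cost(x)=x^2$. So part 1 follows from Theorem~\ref{thm:cost}.

For part 2, we shift and scale so that $S\in2\pi\Z$. We start from the output density
\begin{equation}
q(y)\propto\exp\left(-\frac{y^2}{2\sigma^2}-\epsilon\cos y\right), \label{eq:q}
\end{equation}
and choose $\epsilon$ so that $\hat q(1)=0$. We then obtain the input and the noise by dividing the zeros of $\hat q$ between two factors. Put $\rho=e^{-\sigma^2/2}$ and $\epsilon=2\theta\rho$, where $\theta\in[1/2,2]$. Throughout, $\sigma$ is a sufficiently large constant, so that $\rho$ is small.

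\subsection{The zeros of $\hat q$}
We have $e^{-\epsilon\cos y}=\sum_{l\in\Z}(-1)^lI_l(\epsilon)e^{ily}$. By their power series, the modified Bessel functions satisfy $I_l(\epsilon)=(1+O(\rho^2))(\theta\rho)^{|l|}/|l|!$, uniformly in $l$ and $\theta$. Integrating term by term,
\begin{equation}
\hat q(t)\propto e^{-\sigma^2t^2/2}\,\Theta\big(e^{\sigma^2t}\big),\qquad\Theta(z)\triangleq\sum_{l\in\Z}(-1)^lb_lz^l,\qquad b_l\triangleq I_l(\epsilon)\rho^{l^2}. \label{eq:qhat}
\end{equation}
Since $\Theta(\rho^{-2})=1-\theta+O(\rho^2)$, the intermediate value theorem gives $\theta\in[1/2,2]$ with $\Theta(\rho^{-2})=0$. We fix this $\theta$.

The ratios $r_l=b_{l-1}/b_l$ satisfy
\begin{equation}
r_l=(1+O(\rho^2))\,\frac l\theta\,\rho^{-2l},\qquad r_{1-l}=\frac1{r_l},\qquad l\ge1 .
\end{equation}
In particular, $r_{l+1}\ge100\,r_l$ for all $l\in\Z$. On the circle $|z|=r_l/10$, the moduli of the terms of $\Theta$ fall by a factor of at least $10$ with each step away from the index $l-1$. That term therefore dominates the sum of the others, and $\Theta$ has winding number $l-1$ on this circle. In the same way, the term of index $0$ dominates for $1\le|z|\le r_1/10$.

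By the argument principle, the zeros of $\Theta$ in $|z|\ge1$ are simple, and there is exactly one, $z_l$, in each annulus $r_l/10<|z|<r_{l+1}/10$, $l\ge1$. Each $z_l$ is real, since the coefficients are real. Moreover,
\begin{equation}
z_1=\rho^{-2}=e^{\sigma^2},\qquad|z_l|\ge\rho^{-2l}/40. \label{eq:zeros}
\end{equation}
Because $\Theta(z)=\Theta(1/z)$, $\Theta$ is an entire function of $z+1/z$. This function has order zero, since $b_l=O(\rho^{l^2})$. By Hadamard's factorization theorem, $\Theta$ is a constant multiple of
\begin{equation}
\prod_{l\ge1}\left(1-\frac z{z_l}\right)\left(1-\frac1{zz_l}\right). \label{eq:prod}
\end{equation}

\subsection{The factorization}
Let $\Theta_3$ be the part of \eqref{eq:prod} with $l=2,5,8,\dots$, and let $\Theta_{3/2}$ be the remaining part, with $l=1,3,4,6,7,\dots$. For $\kappa\in\{3,3/2\}$, the $j$th index $l_j$ in $\Theta_\kappa$ satisfies $2l_j\ge\kappa(2j-1)+1/2$. So by \eqref{eq:zeros},
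\begin{equation}
|z_{l_j}|^{-1}\le40\sqrt\rho\;\xi^{2j-1},\qquad\xi\triangleq\rho^\kappa .
\end{equation}
By Euler's identity, the $k$th elementary symmetric function of $\xi,\xi^3,\xi^5,\dots$ equals $\xi^{k^2}/\prod_{j=1}^k(1-\xi^{2j})$, which is at most $2^k\xi^{k^2}$. Hence the $k$th elementary symmetric function $e_k$ of the real numbers $1/z_{l_j}$ satisfies $|e_k|\le\eta^k\xi^{k^2}$, where $\eta=80\sqrt\rho$. The Laurent coefficients of $\Theta_\kappa$ are $c_k=(-1)^k\sum_{j\ge0}e_je_{j+|k|}$, so
\begin{equation}
c_0\ge1,\qquad|c_k|\le\frac{\eta^{|k|}\xi^{k^2}}{1-\eta^2}.
\end{equation}
It follows that
\begin{equation}
w_\kappa(x)\triangleq\sum_{k\in\Z}c_k\,\xi^{-k^2}e^{i\kappa kx}
\end{equation}
is smooth, even and strictly positive, and has period $2\pi/\kappa$. The probability density proportional to $e^{-\kappa x^2/(2\sigma^2)}w_\kappa(x)$ has characteristic function proportional to
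\begin{equation}
\sum_{k\in\Z}c_k\,\xi^{-k^2}\exp\left(-\frac{\sigma^2(t-\kappa k)^2}{2\kappa}\right)=e^{-\sigma^2t^2/(2\kappa)}\,\Theta_\kappa\big(e^{\sigma^2t}\big). \label{eq:factor}
\end{equation}
Let $X$ have this density with $\kappa=3$, and let $Z$ have this density with $\kappa=3/2$, with $X$, $S$ and $Z$ independent. Since $1/3+2/3=1$, \eqref{eq:qhat} and \eqref{eq:factor} show that $X+Z$ has density $q$. Since $z_1$ is a zero of $\Theta_{3/2}$, we have $\hat p(1)=0$. In particular, $Z$ is not Gaussian.

\subsection{Absence of loss}
We have $\E Z=0$, and $\E{\cos(x+Z)}=0$ for all $x$. So by \eqref{eq:q}, $D(p_x\|q)$ differs from $x^2/(2\sigma^2)$ by a constant. Put $P=\E{X^2}$. Every input $\tilde X$ of power at most $P$ satisfies
\begin{equation}
I(\tilde X;\tilde X+Z)\le\E{D(p_{\tilde X}\|q)}\le\E{D(p_X\|q)}=I(X;X+Z),
\end{equation}
so $X$ attains $C_0(P)$. The density of $X$ given $X+Z=y$ is proportional, as a function of $x$, to
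\begin{equation}
\exp\left(-\frac{9(x-y/3)^2}{4\sigma^2}\right)w_3(x)\,w_{3/2}(y-x).
\end{equation}
This expression is unchanged when $(x,y)$ is replaced by $(x+s/3,y+s)$ with $s\in2\pi\Z$. Therefore, for $U=X+S/3$, the distribution of $U$ given $(Y,S)$ does not depend on $S$. Moreover, $I(U;S)<\infty$ by (a). By \eqref{eq:chain}, $C_S(P)=C_0(P)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:wz}}\label{sec:pwz}
The role of Lemma~\ref{lem:dual} is now played by Csisz\'ar's parametric representation of the rate-distortion function, which we state for squared error.

\begin{lemma}[{\cite{Csiszar}; see also \cite[Sec.~IV]{KT}}]\label{lem:csiszar}
Let $X\sim\pi$ have finite variance, and let $\lambda>0$. The minimum
\begin{equation}
F(\lambda)\triangleq\min_{P_{Y|X}}\left\{I(X;Y)+\lambda\E{(X-Y)^2}\right\}
\end{equation}
is attained. If $Q$ is the distribution of an optimal $Y$, and
\begin{equation}
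\alpha(x)\triangleq\int e^{-\lambda(x-y)^2}Q(dy),\qquad a_y(x)\triangleq\frac{e^{-\lambda(x-y)^2}}{\alpha(x)},\qquad c(y)\triangleq\int a_y\,d\pi,
\end{equation}
then $F(\lambda)=-\E{\log\alpha(X)}$, and $c(y)\le1$ for all $y\in\R$.
\end{lemma}

The function $c$ is real analytic, since $e^{\lambda y^2}c(y)$ is an everywhere finite Laplace transform. Call a probability measure $\tilde Q$ an \emph{optimal output} if $\int a_y(x)\tilde Q(dy)=1$ for $\pi$-a.e.\ $x$. The test channel $a_y(x)\tilde Q(dy)$ then has output distribution $c\,\tilde Q$. Since $c\le1$, this distribution is $\tilde Q$, and $I(X;Y)=\E{\log a_Y(X)}\ge 0$. Consequently,
\begin{equation}
c=1\text{ on }\supp\tilde Q,\qquad\E{(X-Y)^2}\le F(\lambda)/\lambda. \label{eq:opt}
\end{equation}
Also, $F(\lambda)/\lambda\to0$ as $\lambda\to\infty$, because the rate-distortion function is finite at every positive distortion.

\subsection{Necessity}
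Suppose that there is no rate loss for $d<d_0$, where $d_0\le\infty$. Let $F_s$ be the function $F$ of the source $P_s$. Optimizing the test channel separately for each $s$ gives
\begin{equation}
\inf_{d>0}\{R_{X|S}(d)+\lambda d\}=\E{F_S(\lambda)}. \label{eq:lagr}
\end{equation}
(Near-optimal output distributions can be chosen from a fixed countable family, so the choice can be made measurable in $s$.) For all $\lambda$ above some $\lambda_0$, the infimum can be restricted to $d<d_0$; if $d_0=\infty$, we take $\lambda_0=0$. For these $\lambda$, \eqref{eq:lagr} also holds for $R_{\mathrm{WZ}}$. From now on, $\lambda>\lambda_0$ is rational. Unprimed quantities refer to $P_s$, and primed quantities refer to $P_{s'}$.

\emph{Step 1: matching the test channels.} For $U$ generated from $X$ by a kernel $K$, and for $Y=f(U,S)$, Lemma~\ref{lem:csiszar} gives
\begin{equation}
I(X;U|S=s)+\lambda\E{(X-Y)^2|S=s}-F_s(\lambda)
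=D\left(P_s(dx)K(du|x)\,\middle\|\,P_{U|S=s}(du)\,a_{f(u,s)}(x)P_s(dx)\right). \label{eq:wzgap}
\end{equation}
The second measure has mass at most one, so Pinsker's inequality applies after adjoining a point that carries the missing mass. Choose $(K_n,f_n)$ such that the $P_S$-mean of \eqref{eq:wzgap} tends to zero. Along a subsequence, the two measures in \eqref{eq:wzgap} approach each other in total variation for all $s$ in a set $\mathcal S$ of full measure. We use the same $\mathcal S$ for all rational $\lambda>\lambda_0$. Since $I(X;S)<\infty$, we may assume that $P_s\ll P_X$ and that $P_s$ has finite variance for all $s\in\mathcal S$.

Let $s,s'\in\mathcal S$, and let $\omega=P_s\wedge P_{s'}$ be the largest measure dominated by both. We say that $P_s$ and $P_{s'}$ \emph{overlap} if $\supp\omega$ has at least two points. Suppose that they do. The distributions of $Y$ given $s$ and given $s'$ have bounded second moments, so along a further subsequence they have weak limits $Q$ and $Q'$. Comparing the $x$-marginals of the measures in \eqref{eq:wzgap} shows that $Q$ and $Q'$ are optimal outputs.

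Multiply the two measures for $s$ by $d\omega/dP_s$, and those for $s'$ by $d\omega/dP_{s'}$. In both cases the first measure becomes $\omega(dx)K_n(du|x)$. As in the proof of Lemma~\ref{lem:group}, we obtain \eqref{eq:match}. The map $y\mapsto a_y$ is continuous in $L^1(P_s)$, and hence in $L^1(\omega)$, by Scheff\'e's lemma and the continuity of $c$. So Lemma~\ref{lem:match} applies.

For $M$-a.e.\ $(y,y')$, the relation $a_y\propto a'_{y'}$ says that $\alpha(x)/\alpha'(x)$ is proportional to $e^{2\lambda(y-y')x}$ on $\supp\omega$. That set has two points, so $y-y'$ equals a constant $\delta$ for $M$-a.e.\ $(y,y')$. Comparing the marginals of $M$, we conclude that for $x\in\supp\omega$,
\begin{align}
\alpha(x)&\propto e^{2\lambda\delta x}\alpha'(x), \label{eq:alpha}\\
a_y(x)\,Q(dy)&=a'_{y-\delta}(x)\,Q'(dy-\delta). \label{eq:shift}
\end{align}
In particular,
\begin{equation}
Q(dy)\propto e^{2\lambda\delta y}\,Q'(dy-\delta). \label{eq:tilt}
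\end{equation}

\emph{Step 2: overlapping distributions are exponential tilts of each other.} Let $\lambda\to\infty$. By \eqref{eq:shift}, the two test channels differ on $\supp\omega$ by the shift $\delta$. So \eqref{eq:opt} gives
\begin{equation}
\omega(\R)\,\delta^2\le2\left(F_s(\lambda)+F_{s'}(\lambda)\right)/\lambda\to0 .
\end{equation}
By \eqref{eq:opt} again, $Q\to P_s$ and $Q'(\cdot-\delta)\to P_{s'}$ weakly. Take small neighborhoods of two points of $\supp\omega$, at a positive distance from each other. Both sequences of measures give both neighborhoods masses bounded away from zero. Hence, by \eqref{eq:tilt}, $2\lambda\delta$ stays bounded. Passing to a limit point $\vartheta$ and testing \eqref{eq:tilt} against compactly supported continuous functions, we obtain
\begin{equation}
P_s(dx)\propto e^{\vartheta x}P_{s'}(dx). \label{eq:family}
\end{equation}

\emph{Step 3: the tilts accumulate.} Partition $\{P_s\colon s\in\mathcal S\}$ into classes under the equivalence relation \eqref{eq:family}. By Step 2, distributions in different classes have mutually singular nonatomic parts and share at most one atom. All of them are absolutely continuous with respect to $P_X$. So only countably many classes have a nonzero nonatomic part. Each of the other classes is identified by one or two atoms of $P_X$. Thus there are countably many classes.

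In each class that is not a point mass, at most countably many of the tilt parameters are isolated. By hypothesis, any countable set of distributions has probability zero. So for $P_S$-a.e.\ $s'$, the distribution $P_{s'}$ is not a point mass, and \eqref{eq:family} holds with $s=s_j\in\mathcal S$ and $\vartheta=\vartheta_j$ for some sequence $0\ne\vartheta_j\to0$.

\emph{Step 4: a Gaussian component.} Fix such an $s'$, fix $\lambda$, and apply Step 1 with $s=s_j$. Now $\supp\omega=\supp P_s=\supp P_{s'}$. Put $t=\vartheta_j/(2\lambda)$ and $\eta=t-\delta$. By \eqref{eq:alpha} and \eqref{eq:family}, $P_s/\alpha\propto e^{2\lambda\eta x}P_{s'}/\alpha'$. Completing the square gives
\begin{equation}
c(y-\eta)=L(y)\,c'(y),\qquad L(y)\propto e^{2\lambda\eta y}, \label{eq:L}
\end{equation}
where $c'$ is the function $c$ of the source $P_{s'}$. If $y\in\supp Q'$, then $y+\delta\in\supp Q$, so $c'(y)=c(y+\delta)=1$. Evaluating \eqref{eq:L} at $y$ and at $y+t$, and using $c,c'\le1$, we get
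\begin{equation}
L(y)\le1\le L(y+t),\qquad y\in\supp Q'.
\end{equation}
If $\eta\ne0$, then $L$ is strictly monotone, and $\supp Q'$ has diameter at most $|t|$. If $\eta=0$, then $L\equiv1$, and $c'(y+t)=1$ for all $y\in\supp Q'$.

We now use the dichotomy that underlies the discreteness of optimal reproductions \cite{Rose}: either $c'\equiv1$, or the set $\{c'=1\}$ has no finite accumulation point. Suppose the latter. The function $c'$ does not depend on $j$, and by \eqref{eq:opt}, $\supp Q'$ meets a compact interval that does not depend on $j$. For large $j$, the case $\eta=0$ is therefore impossible, and $Q'$ is a point mass, say at $y_0$. The inequality $c'\le1$ then reads
\begin{equation}
\int e^{u(x-y_0)}P_{s'}(dx)\le e^{u^2/(4\lambda)},\qquad u\in\R,
\end{equation}
which implies $\Var P_{s'}\le1/(2\lambda)$.

So if $1/(2\lambda)<\Var P_{s'}$, then $c'\equiv1$. By the uniqueness of Laplace transforms, $P_{s'}/\alpha'$ is then $\sqrt{\lambda/\pi}$ times Lebesgue measure, that is,
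\begin{equation}
P_{s'}=Q'*\mathcal N\left(0,\frac1{2\lambda}\right) \label{eq:comp}
\end{equation}
for the output distribution $Q'$ that defines $\alpha'$. Hence almost all $P_s$ have positive densities, and any two of them overlap. Together with \eqref{eq:family} and \eqref{eq:comp}, this proves necessity in part 2.

If $d_0=\infty$, we may let $1/(2\lambda)\uparrow\Var P_{s'}$ in \eqref{eq:comp}. Then $\Var Q'\to0$, so $P_{s'}$ is Gaussian. Its exponential tilts are Gaussian with the same variance, which proves necessity in part 1.

\subsection{Sufficiency}
Let $\pi$ and $\vartheta$ be as in part 2, and let $d<\sigma^2$. Write $\pi=Q_d*\mathcal N(0,d)$, and generate $U$ by the kernel $K(du|x)\propto e^{-(x-u)^2/(2d)}Q_d(du)$. Given $U=u$ and $S=s$, the source has distribution $\mathcal N(u+\vartheta(s)d,\,d)$. The reproduction $Y=U+\vartheta(S)d$ therefore has distortion $d$, and
\begin{equation}
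I(X;U|S)=\mathsf h(X|S)-\tfrac12\log(2\pi ed).
\end{equation}
This is the Shannon lower bound on $R_{X|S}(d)$, so there is no rate loss. In the setting of part 1, $Q_0$ is a point mass, and both functions vanish for $d\ge\sigma^2$. \hfill$\square$

\section{Conclusion}
Under a power constraint, Gaussian noise is necessary for lossless dirty paper coding exactly when the interference is non-lattice (Theorem~\ref{thm:power}, proved in Section~\ref{sec:ppower}). For such interference, general cost constraints admit only one further family of lossless channels (Theorem~\ref{thm:cost}, proved in Section~\ref{sec:pcost}). The same matching of likelihood functions characterizes the absence of Wyner--Ziv rate loss with continuous side information (Theorem~\ref{thm:wz}, proved in Section~\ref{sec:pwz}).

Our arguments show that the loss is positive but do not bound it from below. A bound in terms of the distance of the noise from Gaussianity would be of interest. We have also not determined all noise distributions that are lossless for a given lattice interference, nor the sources with no rate loss when the side information takes finitely many values.

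\end{document}
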